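\documentclass[a4paper,11pt]{amsart}

\usepackage[text={400pt,660pt},centering]{geometry}
\usepackage{amsthm, amssymb, amsmath, mathrsfs}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\subset}{\subseteq}
\renewcommand{\a}{\mathbf{a}}
\newcommand{\ab}{\overline{\mathbf{a}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\Zd}{{\mathbb{Z}^d}}
\newcommand{\Er}{\mathbb{E}_{\rho}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\cu}{\square}
\newcommand{\id}{\mathsf{Id}}
\newcommand{\cC}{\mathscr{C}}
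\newcommand{\cH}{\mathscr{H}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\mmd}{\mathcal{M}_\delta(\Rd)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title[A short proof of quantitative homogenization]{A short proof of quantitative homogenization \\ for interacting particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giunti, Gu and Mourrat proved an algebraic rate of convergence for the finite-volume bulk diffusion matrices of a non-gradient particle system in $\Rd$. We give a short proof of their theorem, with explicit constants that do not depend on the density. We show that tripling the side of the box removes a fixed fraction of the remaining error. The tools are the Fock space representation of the Poisson process, a partition of unity, and the Poincar\'e inequality on a cube.
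\end{abstract}
\maketitle

\section{Introduction}

This paper gives a short proof of the main theorem of Giunti, Gu and Mourrat~\cite{GGM}. The theorem concerns a Poisson cloud of diffusing particles in $\Rd$, in which the diffusivity of each particle is a uniformly elliptic function of its neighbors. The \emph{bulk diffusion matrix} $\ab$ of the system is the limit of matrices $\ab(\cu_m)$, defined by minimizing an energy in the cube $\cu_m$ of side $3^m$. The theorem says that the error is at most $C3^{-\alpha m}$ for some $\alpha > 0$.

The proof in \cite{GGM} follows the renormalization method of Armstrong and Smart~\cite{AS} and Armstrong, Kuusi and Mourrat \cite{AKM}. It pairs the minimization problem with a dual one, and bounds the duality gap by a weighted sum, over all smaller scales, of the decrements of the two energies. This requires a modified Caccioppoli inequality, an $H^2$ estimate and a multiscale Poincar\'e inequality on configuration space, as well as a variance estimate with its own induction on scales. We keep from this method the idea of bounding the error by the decrement of the energy, but we use neither the dual problem nor any of these four estimates. We prove directly that
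\begin{equation}\label{eq:intro}
\ab(\cu_m) - \ab \le \kappa \big( \ab(\cu_m) - \ab(\cu_{m+1}) \big),
\end{equation}
with $\kappa$ depending only on the dimension and the ellipticity. The rate follows at once.

To see where \eqref{eq:intro} comes from, tile $\Rd$ by copies of $\cu_m$ and add up the minimizers of all the tiles. The sum solves the Euler--Lagrange equation only up to a residual. The squared dual norm of this residual, per unit volume, is given by $\ab(\cu_m) - \ab(\cu_{m+1})$ in a cube of side $3^{m+1}$, and tends to $\ab(\cu_m) - \ab$ in very large cubes. So \eqref{eq:intro} says that the global norm of the residual is controlled by its local norms.

To prove this, we must cut a test function into pieces, each depending only on the particles in one cube of side $3^{m+1}$. A general function of the configuration is not a sum of such pieces, since it can couple distant particles. The residual, however, does not see these couplings. In the Fock space representation, a test function becomes a sequence of kernels $w_n(x_1,\ldots,x_n)$, and the residual involves $w_n$ only where $x_1,\ldots,x_n$ are all close to one tile. On this neighborhood of the diagonal, there is a partition of unity whose Lipschitz constant does not depend on $n$. By periodicity, the residual vanishes on each member of the partition. We may therefore subtract local averages from $w_n$ and apply the Poincar\'e inequality on a cube, whose constant does not depend on $n$ either. This is the content of Proposition~\ref{prop:local}.

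The resulting constants are explicit and independent of the density, whereas those of \cite{GGM} are allowed to depend on it. We do not claim that the exponent is sharp. The argument of \cite{GGM} also gives a rate for the dual energy; this is not part of its main theorem, and we do not reprove it.

We now describe related work and the origin of our tools. The continuum model was studied further in \cite{GGMN,GMN}. Funaki, Gu and Wang \cite{FGW} obtained a rate, uniform in the density, for non-gradient exclusion processes. Their proof also rests on a dual problem and on Caccioppoli and multiscale Poincar\'e inequalities. Chaos expansions are a familiar tool for particle systems: see Landim, Olla and Varadhan \cite{LOV} on the self-diffusion coefficient, and Gu and Yang \cite{GY}, who combine them with homogenization estimates to study relaxation to equilibrium. Lemma~\ref{lem:sobolev} is a version of the known identification of the Dirichlet operator of independent particles with the second quantization of the Laplacian \cite{AKR}; we include its proof.

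Localizing the dual norm of a residual that vanishes on a partition of unity is a standard technique in the a posteriori analysis of finite elements \cite{BR,CF,BMV}. The passage from such a bound to a contraction of the energy error is as in D\"orfler's convergence proof for adaptive methods \cite{Dor}. Related subspace decompositions have been used in numerical and periodic homogenization \cite{KPY,PVV}. Our contribution is to observe that this technique applies to the Fock space kernels of the glued minimizers, uniformly in their order, and that it yields \eqref{eq:intro}.

Section~\ref{sec:notation} contains the definitions, the theorem, and the description of the function spaces in terms of kernels. The localization inequality is proved in Section~\ref{sec:func}, and the norm of the residual is computed in Section~\ref{sec:sub}. Section~\ref{sec:rate} combines the two.

\section{Notation and main result}\label{sec:notation}

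Let $\mmd$ be the space of locally finite sums of Dirac masses on $\Rd$. Under the expectation $\Er$, the configuration $\mu \in \mmd$ is a Poisson point process of density $\rho \in (0,\infty)$. We write $\mu|_V$ for the restriction of $\mu$ to $V$, and $\tau_{-x}\mu := \mu(x + \cdot)$. We fix $\Lambda \ge 1$ and a measurable map $\a_\circ$ from $\mmd$ to the symmetric $d \times d$ matrices such that, for every $\mu$,
\begin{equation*}
\id \le \a_\circ(\mu) \le \Lambda \id \qquad \text{and} \qquad \a_\circ(\mu) = \a_\circ(\mu|_{B_1}),
\end{equation*}
where $B_1$ is the unit ball. We set $\a(\mu,x) := \a_\circ(\tau_{-x}\mu)$. For a bounded open set $U \subset \Rd$, the symmetric matrix $\ab(U)$ is defined by
\begin{equation}\label{eq:defab}
p \cdot \ab(U) p := \inf_{\phi \in \cH^1_0(U)} \frac{1}{\rho |U|} \, \Er \left[ \int_U (p + \nabla \phi) \cdot \a (p + \nabla \phi) \, \dd \mu \right] \qquad (p \in \Rd).
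\end{equation}
The gradient and the space $\cH^1_0(U)$ are recalled in Subsection~\ref{subsec:spaces}. We write $Q_s := (-\frac s2, \frac s2)^d$ and $\cu_m := Q_{3^m}$, and we use the operator norm on matrices. The following statement contains \cite[Theorem~2.1]{GGM}.

\begin{theorem}\label{thm:main}
The limit $\ab := \lim_{m \to \infty} \ab(\cu_m)$ exists. Let
\begin{equation*}
\kappa := 3^{4d+2} \Lambda \qquad \text{and} \qquad \alpha := -\log_3 (1 - \kappa^{-1}) > 0.
\end{equation*}
Then \eqref{eq:intro} holds for every integer $m \ge 1$, and for every integer $m \ge 0$,
\begin{equation}\label{eq:main}
|\ab(\cu_m) - \ab| \le 2 \Lambda \, 3^{-\alpha m}.
\end{equation}
\end{theorem}

\subsection{Lebesgue and Sobolev spaces}\label{subsec:spaces}

We denote by $\cL^2$ the space of square-integrable functions of $\mu$. A \emph{field} is a measurable $\Rd$-valued function $G(\mu,x)$, defined for $x \in \supp \mu$. For two fields, we set
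\begin{equation*}
\la G, H \ra := \Er \left[ \int_{\Rd} G \cdot H \, \dd \mu \right], \qquad \|G\|^2 := \la G, G \ra, \qquad \|G\|_\a^2 := \la G, \a G \ra,
\end{equation*}
so that $\|G\|^2 \le \|G\|_\a^2 \le \Lambda \|G\|^2$. The fields of finite norm form a Hilbert space $\cL^2_\bullet$. We say that $G \in \cL^2_\bullet$ is \emph{localized in $V$} if it has a version that vanishes for $x \notin V$ and depends only on $(\mu|_V, x)$ for $x \in V$. This property is preserved under limits in $\cL^2_\bullet$, as one sees along a subsequence converging almost everywhere. Translations act by $\tau_z f(\mu) := f(\tau_{-z}\mu)$ and $\tau_z G(\mu,x) := G(\tau_{-z}\mu, x-z)$. They preserve both norms.

Let $U$ be bounded and open. A function $f$ belongs to $\cC^\infty_c(U)$ if it depends only on $\mu|_K$ for some compact set $K \subset U$, and if $(x_1,\ldots,x_n) \mapsto f(\delta_{x_1} + \cdots + \delta_{x_n})$ is smooth for every $n$. Its gradient is the field
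\begin{equation*}
\nabla f(\mu,x) := \nabla_y \big[ f(\mu - \delta_x + \delta_y) \big] \Big|_{y = x}.
\end{equation*}
The space $\cH^1_0(U)$ is the completion, for the norm $(\Er[f^2] + \|\nabla f\|^2)^{1/2}$, of the set of $f \in \cC^\infty_c(U)$ for which this norm is finite. This space increases with $U$, and the gradients of its elements are localized in $U$.

\begin{remark}
In \cite{GGM}, locality is expressed through completed $\sigma$-algebras. This gives the same space $\cC^\infty_c(U)$ up to almost sure equality: freeze a typical configuration outside $U$, and use continuity in the positions of the particles inside $U$. For $\a_\circ$, locality must be understood to cover configurations with a particle at the origin, as it does above, since these are the only ones that appear in \eqref{eq:defab}.
\end{remark}

\subsection{Fock space representation}

We use two classical facts about the Poisson process. The first is the Mecke formula \cite[Theorem~4.1]{LPbook}: for measurable $h \ge 0$,
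\begin{equation}\label{eq:mecke}
\Er \left[ \int_{\Rd} h(\mu,x) \, \dd \mu(x) \right] = \rho \int_{\Rd} \Er [ h(\mu + \delta_x, x) ] \, \dd x.
\end{equation}
For the second, let $D_x f(\mu) := f(\mu + \delta_x) - f(\mu)$. These operators commute. The \emph{kernels} of $f \in \cL^2$ are the constant $f_0 := \Er[f]$ and the symmetric functions
\begin{equation*}
f_n(\x) := \Er [ D_{x_1} \cdots D_{x_n} f ], \qquad \x = (x_1,\ldots,x_n) \in (\Rd)^n, \quad n \ge 1.
\end{equation*}
The Fock space isometry \cite[Theorem~1.1]{LP} states that, for $f, g \in \cL^2$,
\begin{equation}\label{eq:fock}
\Er[fg] = f_0 g_0 + \sum_{n \ge 1} \frac{\rho^n}{n!} \int_{(\Rd)^n} f_n g_n.
\end{equation}
The expectations defining the kernels converge absolutely for almost every $\x$. Indeed, for bounded $V$, iterating \eqref{eq:mecke} bounds the integral of $\Er [ |f(\mu + \delta_{x_1} + \cdots + \delta_{x_j})| ]$ over $V^j$ by $\rho^{-j} \Er[ |f| \, \mu(V)^j ]$, and hence
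\begin{equation}\label{eq:integrable}
\int_{V^n} \Er \big[ | D_{x_1} \cdots D_{x_n} f | \big] \, \dd \x \le C(n,V,\rho) \, \Er[f^2]^{1/2}.
\end{equation}

We define the kernels of a field $G \in \cL^2_\bullet$ by
\begin{equation*}
G_n(\x) := \Er \big[ D_{x_2} \cdots D_{x_n} \big( G(\cdot + \delta_{x_1}, x_1) \big) \big], \qquad n \ge 1.
\end{equation*}
Applying \eqref{eq:mecke}, and then \eqref{eq:fock} for fixed $x_1$, gives
\begin{equation}\label{eq:fockfield}
\la G, H \ra = \sum_{n \ge 1} \frac{\rho^n}{(n-1)!} \int_{(\Rd)^n} G_n \cdot H_n.
\end{equation}
For $z \in \Rd$, write $\x - z := (x_1 - z, \ldots, x_n - z)$. By stationarity, the kernels of $\tau_z G$ are $G_n(\cdot - z)$. Since $D_x$ annihilates functions of $\mu|_V$ when $x \notin V$, we also have
\begin{equation}\label{eq:support}
G \text{ is localized in } V \quad \implies \quad G_n = 0 \text{ outside } V^n, \text{ for every } n \ge 1.
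\end{equation}

The next lemma allows us to build test functions one kernel at a time. For a function on $(\Rd)^n$, we denote by $\nabla$ the gradient in all $nd$ variables, and by $\nabla_1$ the gradient in $x_1$. Elements of the usual Sobolev space $H^1_0(U^n)$ are extended by zero.

\begin{lemma}[Kernels of Sobolev functions]\label{lem:sobolev}
Let $U \subset \Rd$ be bounded and open. The map $f \mapsto (f_n)_{n \ge 0}$ is an isometry from $\cH^1_0(U)$ onto the Hilbert space $\mathbb H$ of sequences $(h_n)_{n \ge 0}$ such that $h_0 \in \R$, each $h_n$ with $n \ge 1$ is a symmetric element of $H^1_0(U^n)$, and the squared norm
\begin{equation*}
h_0^2 + \sum_{n \ge 1} \frac{\rho^n}{n!} \int_{U^n} \big( h_n^2 + |\nabla h_n|^2 \big)
\end{equation*}
is finite. Moreover, for every $f \in \cH^1_0(U)$,
\begin{equation}\label{eq:energy}
(\nabla f)_n = \nabla_1 f_n \qquad \text{and} \qquad \|\nabla f\|^2 = \sum_{n \ge 1} \frac{\rho^n}{n!} \int_{U^n} |\nabla f_n|^2.
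\end{equation}
\end{lemma}

\begin{proof}
Let $f \in \cC^\infty_c(U)$ have finite norm and depend only on $\mu|_K$, with $K \subset U$ compact. For each $\mu$, the function $\x \mapsto D_{x_1} \cdots D_{x_n} f(\mu)$ is smooth, vanishes outside $K^n$, and satisfies
\begin{equation*}
\nabla_1 D_{x_1} \cdots D_{x_n} f = D_{x_2} \cdots D_{x_n} \big( \nabla f(\cdot + \delta_{x_1}, x_1) \big).
\end{equation*}
We integrate against a test function of $\x$ and take expectations. Fubini's theorem applies by \eqref{eq:integrable}, used for $f$ and for $\nabla f(\cdot + \delta_{x_1},x_1)$. We find that $\nabla_1 f_n = (\nabla f)_n$ in the sense of distributions. By symmetry, $\int |\nabla f_n|^2 = n \int |\nabla_1 f_n|^2$, so \eqref{eq:fockfield} gives the second identity in \eqref{eq:energy}. In particular $f_n \in H^1_0(U^n)$, since $f_n$ is supported in $K^n$. By \eqref{eq:fock} and density, the map is an isometry from $\cH^1_0(U)$ onto a closed subspace of~$\mathbb H$, and \eqref{eq:energy} holds on all of $\cH^1_0(U)$.

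Suppose that $(h_n) \in \mathbb H$ is orthogonal to this subspace. For $g \in C^\infty_c(U)$, the function
\begin{equation*}
f \Big( \sum_i \delta_{y_i} \Big) := e^{-\rho \int g} \prod_i (1 + g(y_i))
\end{equation*}
belongs to $\cC^\infty_c(U)$, and has finite norm because $\mu(U)$ has all exponential moments. It satisfies $\Er[f] = 1$ and $D_x f = g(x) f$, so $f_n = g^{\otimes n}$. Replacing $g$ by $tg$, we get
\begin{equation*}
h_0 + \sum_{n \ge 1} \frac{(\rho t)^n}{n!} \, (h_n, g^{\otimes n})_{H^1(U^n)} = 0 \qquad \text{for every } t \in \R,
\end{equation*}
so every coefficient of this series vanishes. By polarization, the symmetric function $h_n$ is orthogonal to all products $g_1 \otimes \cdots \otimes g_n$ with $g_i \in C^\infty_c(U)$. These span a dense subspace of $H^1_0(U^n)$, and thus $h_n = 0$.
\end{proof}

\section{Functional inequalities}\label{sec:func}

In this section we prove the localization inequality, Proposition~\ref{prop:local}. It does not involve the coefficient field $\a$. We fix a length $L > 0$ throughout.

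\subsection{Poincar\'e inequality and partition of unity}

If $P$ is a cube of side $3L$ in a Euclidean space of any dimension, and $h \in H^1(P)$ has average $(h)_P$, then
\begin{equation}\label{eq:poincare}
\| h - (h)_P \|_{L^2(P)} \le \frac{3L}{\pi} \|\nabla h\|_{L^2(P)} \le L \|\nabla h\|_{L^2(P)}.
\end{equation}
This is seen by expanding $h$ in a cosine series. Given $n \ge 1$, we will apply it to the cubes
\begin{equation*}
P_{n,z} := (z + Q_{3L})^n, \qquad z \in L\Zd.
\end{equation*}
A point $\x$ lies in at most $3^d$ of these cubes, since $x_1$ lies in at most $3^d$ of the cubes $z + Q_{3L}$. We need a partition of unity only on the following open neighborhood of the diagonal:
\begin{equation*}
\Sigma_n := \bigcup_{z \in L\Zd} (z + Q_{2L})^n.
\end{equation*}

\begin{lemma}[Partition of unity]\label{lem:partition}
For every $n \ge 1$, there is a symmetric Lipschitz function $\chi_n : (\Rd)^n \to [0,1]$, vanishing outside $P_{n,0}$, whose translates $\chi_{n,z} := \chi_n(\cdot - z)$ satisfy
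\begin{equation*}
|\nabla \chi_{n,z}| \le \frac{2(1 + 3^d)}{L} \qquad \text{and} \qquad \sum_{z \in L\Zd} \chi_{n,z} = 1 \quad \text{on } \Sigma_n.
\end{equation*}
\end{lemma}

\begin{proof}
Let $|\x|_\infty$ be the largest absolute value of the $nd$ coordinates of $\x$, and set
\begin{equation*}
\zeta(\x) := \max \Big( 0, \frac{3L}{2} - |\x|_\infty \Big), \qquad S := \max \Big( \frac L2, \sum_{z \in L\Zd} \zeta(\cdot - z) \Big), \qquad \chi_n := \frac{\zeta}{S}.
\end{equation*}
The function $\zeta$ is symmetric, vanishes outside $P_{n,0}$, and is $1$-Lipschitz for the Euclidean norm. The bound on the overlap of the cubes $P_{n,z}$ gives $|\nabla S| \le 3^d$ almost everywhere. The gradient estimate then follows from $\nabla \chi_n = (\nabla \zeta - \chi_n \nabla S)/S$. On $(z + Q_{2L})^n$ we have $\zeta(\cdot - z) \ge L/2$, so $S = \sum_z \zeta(\cdot - z)$ on $\Sigma_n$. Since $S(\cdot - z) = S$ for every $z \in L\Zd$, the translates of $\chi_n$ sum to $1$ there.
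\end{proof}

\subsection{Localization inequality}

We now show that, to bound the action of a periodic and local field on gradients, it suffices to test it in cubes of side $3L$.

\begin{proposition}[Localization inequality]\label{prop:local}
Let $G \in \cL^2_\bullet$ be localized in $Q_{2L}$, and let $F := \sum_{y \in L\Zd} \tau_y G$. Let $\varepsilon \ge 0$ be such that
\begin{equation}\label{eq:hyp}
|\la F, \nabla v \ra| \le \varepsilon \|\nabla v\| \qquad \text{for all } z \in L\Zd \text{ and } v \in \cH^1_0(z + Q_{3L}).
\end{equation}
Let $U \subset \Rd$ be bounded and open, and let $Z := \{ z \in L\Zd : (z + Q_{3L}) \cap U \neq \emptyset \}$. Then, for every $w \in \cH^1_0(U)$,
\begin{equation*}
\la F, \nabla w \ra^2 \le 3^{3d+2} \, |Z| \, \varepsilon^2 \, \|\nabla w\|^2.
\end{equation*}
\end{proposition}

\begin{proof}
For $h \in H^1((\Rd)^n)$ with compact support, consider the finite sum
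\begin{equation*}
R_n(h) := \sum_{y \in L\Zd} \int_{(\Rd)^n} G_n(\cdot - y) \cdot \nabla_1 h.
\end{equation*}
If $v \in \cH^1_0(V)$ for some bounded open set $V$, then only finitely many translates of $G$ contribute to $\la F, \nabla v \ra$, and \eqref{eq:fockfield} and \eqref{eq:energy} give
\begin{equation}\label{eq:residual}
\la F, \nabla v \ra = \sum_{n \ge 1} \frac{\rho^n}{(n-1)!} R_n(v_n).
\end{equation}
By \eqref{eq:support}, the kernel $G_n$ vanishes outside $(Q_{2L})^n$. This has two consequences. First, $R_n(h)$ depends only on the restriction of $h$ to the open set $\Sigma_n$. Second, changing variables in each term of the sum, we have for every $z \in L\Zd$ that
\begin{equation}\label{eq:cancel}
R_n(\chi_{n,z}) = \int_{(Q_{2L})^n} G_n \cdot \nabla_1 \Big( \sum_{y \in L\Zd} \chi_{n,z-y} \Big) = 0,
\end{equation}
because the inner sum equals $1$ on $(Q_{2L})^n$.

We now cut $w$ into pieces. For $z \in Z$, set $w^z_0 := 0$ and
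\begin{equation*}
w^z_n := \chi_{n,z} \big( w_n - (w_n)_{P_{n,z}} \big), \qquad n \ge 1.
\end{equation*}
Each $w^z_n$ is a symmetric element of $H^1_0(P_{n,z})$, and $\|w^z_n\|_{L^2} \le \|w_n\|_{L^2}$. By the product rule, Lemma~\ref{lem:partition} and \eqref{eq:poincare},
\begin{equation*}
\|\nabla w^z_n\|_{L^2} \le \big( 1 + 2(1 + 3^d) \big) \|\nabla w_n\|_{L^2(P_{n,z})} \le 3^{d+1} \|\nabla w_n\|_{L^2(P_{n,z})}.
\end{equation*}
These bounds are uniform in $n$. Hence, by Lemma~\ref{lem:sobolev}, the $w^z_n$ are the kernels of a function $w^z \in \cH^1_0(z + Q_{3L})$. Using \eqref{eq:energy} and the bound on the overlap of the cubes $P_{n,z}$, we obtain
\begin{equation}\label{eq:stable}
\sum_{z \in Z} \|\nabla w^z\|^2 \le 3^{3d+2} \|\nabla w\|^2.
\end{equation}

For $z \notin Z$ we have $\chi_{n,z} w_n = 0$, so $w_n = \sum_{z \in Z} \chi_{n,z} w_n$ on $\Sigma_n$. Together with \eqref{eq:cancel}, this gives
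\begin{equation*}
R_n(w_n) = \sum_{z \in Z} R_n(\chi_{n,z} w_n) = \sum_{z \in Z} R_n(w^z_n).
\end{equation*}
It follows from \eqref{eq:residual} and \eqref{eq:hyp} that
\begin{equation*}
|\la F, \nabla w \ra| = \Big| \sum_{z \in Z} \la F, \nabla w^z \ra \Big| \le \varepsilon \sum_{z \in Z} \|\nabla w^z\|.
\end{equation*}
We conclude by the Cauchy--Schwarz inequality and \eqref{eq:stable}.
\end{proof}

\section{The subadditive quantity}\label{sec:sub}

We first check that the infimum in \eqref{eq:defab} is attained. For $f \in \cH^1_0(U)$ and $n \ge 1$, the Poincar\'e inequality of $H^1_0(U)$ in the variable $x_1$ gives $\|f_n\|_{L^2} \le \diam(U) \|\nabla f_n\|_{L^2}$. By \eqref{eq:fock} and \eqref{eq:energy}, the variance of $f$ is thus at most $\diam(U)^2 \|\nabla f\|^2$. It follows that the gradients of elements of $\cH^1_0(U)$ form a closed subspace of $\cL^2_\bullet$.

Fix $p \in \Rd$, and let $-\nabla \phi_U$ be the orthogonal projection of the field $p \1_U$ on this subspace, for the scalar product $\la \cdot, \a \, \cdot \ra$. Then $\phi_U \in \cH^1_0(U)$ is a minimizer in \eqref{eq:defab}, and for every $v \in \cH^1_0(U)$,
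\begin{equation}\label{eq:EL}
\| p \1_U + \nabla \phi_U \|_\a^2 = \rho |U| \, p \cdot \ab(U) p, \qquad \la \a (p \1_U + \nabla \phi_U), \nabla v \ra = 0.
\end{equation}
Since $\nabla \phi_U$ is linear in $p$, the right side of \eqref{eq:defab} is indeed a quadratic form. It is invariant under translations of $U$, and the choice $\phi = 0$ shows that $0 \le \ab(U) \le \Lambda \id$. We write
\begin{equation*}
\nu_m := p \cdot \ab(\cu_m) p, \qquad G^{m} := \a (p \1_{\cu_m} + \nabla \phi_{\cu_m}), \qquad F^{m} := \sum_{y \in 3^m \Zd} \tau_y G^{m}.
\end{equation*}
The field $F^m$ is the flux of the glued minimizers. The next lemma is the usual proof of subadditivity, with the defect recorded exactly.

\begin{lemma}[Norm of the residual]\label{lem:residual}
Let $k \ge m \ge 0$ be integers and let $z \in 3^m \Zd$. Then
\begin{equation}\label{eq:dual}
\sup \big\{ \la F^{m}, \nabla v \ra^2 \ : \ v \in \cH^1_0(z + \cu_k), \ \|\nabla v\|_\a \le 1 \big\} = \rho |\cu_k| \, (\nu_m - \nu_k).
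\end{equation}
In particular, the sequence $(\nu_m)_{m \ge 0}$ is nonincreasing.
\end{lemma}

\begin{proof}
Up to a null set, $U := z + \cu_k$ is the disjoint union of the cubes $y + \cu_m$ with $y \in 3^m \Zd \cap U$. Let $\psi := \sum_y \tau_y \phi_{\cu_m} \in \cH^1_0(U)$, the sum being over these $y$. On $y + \cu_m$, only the term indexed by $y$ contributes to $\nabla \psi$. Therefore
\begin{equation*}
\1_U F^{m} = \a (p \1_U + \nabla \psi) \qquad \text{and} \qquad \| p \1_U + \nabla \psi \|_\a^2 = \rho |U| \, \nu_m.
\end{equation*}
By \eqref{eq:EL}, we have $\la F^{m}, \nabla v \ra = \la \a \nabla (\psi - \phi_U), \nabla v \ra$ for every $v \in \cH^1_0(U)$. The supremum in \eqref{eq:dual} is thus equal to $\|\nabla (\psi - \phi_U)\|_\a^2$. By \eqref{eq:EL} again,
\begin{equation*}
\|\nabla (\psi - \phi_U)\|_\a^2 = \| p \1_U + \nabla \psi \|_\a^2 - \| p \1_U + \nabla \phi_U \|_\a^2 = \rho |U| \, (\nu_m - \nu_k). \qedhere
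\end{equation*}
\end{proof}

\section{Quantitative rate of convergence}\label{sec:rate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: existence of the limit.} For each $p$, the sequence $(\nu_m)$ is nonnegative and nonincreasing. By polarization, $\ab(\cu_m)$ converges to a symmetric matrix $\ab$, and $0 \le \ab \le \ab(\cu_m) \le \Lambda \id$. We set $\nu_\infty := p \cdot \ab p$.

\smallskip

\emph{Step 2: from one scale to all larger scales.} Let $k \ge m \ge 1$ and $L := 3^m$. Since $\a$ has range $1$, the field $G^m$ is localized in $Q_{L+2}$, and hence in $Q_{2L}$. By Lemma~\ref{lem:residual} for the cubes $z + \cu_{m+1} = z + Q_{3L}$, the field $F^m$ satisfies \eqref{eq:hyp} with
\begin{equation*}
\varepsilon^2 = \Lambda \rho |\cu_{m+1}| \, (\nu_m - \nu_{m+1}).
\end{equation*}
We apply Proposition~\ref{prop:local} with $U = \cu_k$, for which $|Z| = (3^{k-m} + 2)^d$. Using Lemma~\ref{lem:residual} for the cube $\cu_k$, and the bound $\|\nabla w\| \le \|\nabla w\|_\a$, we get
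\begin{equation*}
\rho |\cu_k| \, (\nu_m - \nu_k) \le 3^{3d+2} (3^{k-m} + 2)^d \, \Lambda \rho |\cu_{m+1}| \, (\nu_m - \nu_{m+1}).
\end{equation*}
Dividing by $\rho |\cu_k|$ and letting $k \to \infty$ yields
\begin{equation*}
\nu_m - \nu_\infty \le 3^{4d+2} \Lambda \, (\nu_m - \nu_{m+1}).
\end{equation*}
Since $p$ is arbitrary, this is \eqref{eq:intro}.

\smallskip

\emph{Step 3: iteration.} The last inequality can be rewritten as
\begin{equation*}
\nu_{m+1} - \nu_\infty \le (1 - \kappa^{-1}) (\nu_m - \nu_\infty) = 3^{-\alpha} (\nu_m - \nu_\infty).
\end{equation*}
Hence $0 \le \nu_m - \nu_\infty \le 3^{-\alpha(m-1)} \Lambda |p|^2$ for every $m \ge 1$. This also holds for $m = 0$, by Step~1. As $3^\alpha \le 2$, taking the supremum over $|p| = 1$ gives \eqref{eq:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKR}
S.~Albeverio, Yu.~G. Kondratiev, and M.~R\"ockner.
Analysis and geometry on configuration spaces.
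\emph{J. Funct. Anal.}, 154:444--500, 1998.

\bibitem{AKM}
S.~Armstrong, T.~Kuusi, and J.-C. Mourrat.
\emph{Quantitative stochastic homogenization and large-scale regularity}.
Grundlehren der mathematischen Wissenschaften 352. Springer, 2019.

\bibitem{AS}
S.~N. Armstrong and C.~K. Smart.
Quantitative stochastic homogenization of convex integral functionals.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 49:423--481, 2016.

\bibitem{BR}
I.~Babu\v{s}ka and W.~C. Rheinboldt.
Error estimates for adaptive finite element computations.
\emph{SIAM J. Numer. Anal.}, 15:736--754, 1978.

\bibitem{BMV}
J.~Blechta, J.~M\'alek, and M.~Vohral\'{\i}k.
Localization of the $W^{-1,q}$ norm for local a posteriori efficiency.
\emph{IMA J. Numer. Anal.}, 40:914--950, 2020.

\bibitem{CF}
C.~Carstensen and S.~A. Funken.
Fully reliable localized error control in the FEM.
\emph{SIAM J. Sci. Comput.}, 21:1465--1484, 2000.

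\bibitem{Dor}
W.~D\"orfler.
A convergent adaptive algorithm for Poisson's equation.
\emph{SIAM J. Numer. Anal.}, 33:1106--1124, 1996.

\bibitem{FGW}
T.~Funaki, C.~Gu, and H.~Wang.
Quantitative homogenization and hydrodynamic limit of non-gradient exclusion process.
arXiv:2404.12234.

\bibitem{GGM}
A.~Giunti, C.~Gu, and J.-C. Mourrat.
Quantitative homogenization of interacting particle systems.
\emph{Ann. Probab.}, 50:1885--1946, 2022. arXiv:2011.06366.

\bibitem{GGMN}
A.~Giunti, C.~Gu, J.-C. Mourrat, and M.~Nitzschner.
Smoothness of the diffusion coefficients for particle systems in continuous space.
arXiv:2112.06123.

\bibitem{GMN}
C.~Gu, J.-C. Mourrat, and M.~Nitzschner.
Quantitative equilibrium fluctuations for interacting particle systems.
arXiv:2401.10080.

\bibitem{GY}
C.~Gu and L.~Yang.
Relaxation to equilibrium of conservative dynamics II: non-gradient exclusion processes.
arXiv:2509.20797.

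\bibitem{KPY}
R.~Kornhuber, D.~Peterseim, and H.~Yserentant.
An analysis of a class of variational multiscale methods based on subspace decomposition.
arXiv:1608.04081.

\bibitem{LOV}
C.~Landim, S.~Olla, and S.~R.~S. Varadhan.
Symmetric simple exclusion process: regularity of the self-diffusion coefficient.
\emph{Comm. Math. Phys.}, 224:307--321, 2001.

\bibitem{LP}
G.~Last and M.~D. Penrose.
Poisson process Fock space representation, chaos expansion and covariance inequalities.
\emph{Probab. Theory Related Fields}, 150:663--690, 2011. arXiv:0909.3205.

\bibitem{LPbook}
G.~Last and M.~Penrose.
\emph{Lectures on the Poisson process}.
Cambridge University Press, 2018.

\bibitem{PVV}
D.~Peterseim, D.~Varga, and B.~Verf\"urth.
From domain decomposition to homogenization theory.
arXiv:1811.06319.

\end{thebibliography}

\end{document}
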